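\documentclass{amsart}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{biology}[1]{\par\vskip 10pt\noindent\textbf{Biological interpretation#1.} \itshape}{\par\vskip 10pt}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of the growth rate formula\\ for populations in patchy random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

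\begin{abstract}
A population spread over several patches can grow at a rate quite different from the rate it would achieve in any one of them. Evans, Ralph, Schreiber and Sen described this effect for a linear stochastic differential equation with mean growth rates $\mu$, environmental covariance matrix $\Sigma$ and irreducible dispersal. They proved that the vector of patch proportions converges in law to a random vector $\bY_\infty$, that its empirical measures converge almost surely, and that total abundance grows at the exponential rate $\mu^T\E[\bY_\infty]-\frac12\E[\bY_\infty^T\Sigma\bY_\infty]$. We give a short proof of these statements. It consists of one inequality for weighted averages and one second moment estimate, and it uses neither an ergodic theorem, nor regularity theory for diffusions, nor the Hilbert projective metric. The proof gives a geometric rate of convergence and allows $\Sigma$ to be singular, which confirms a conjecture of Hening, Nguyen and Yin. We also derive the approximation of the growth rate at high dispersal rates $\delta$ from a single exact identity. This removes the assumption of reversible dispersal and improves the error from $O(\delta^{-5/4})$ to $O(\delta^{-2})$.
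\end{abstract}

\maketitle

\section{Introduction}

A bad year in one place need not be a bad year in another. Organisms that move between habitats can therefore spread their risk, sometimes so effectively that a collection of habitats supports a population that none of them could support alone \citep{JY98}. To quantify this effect one has to know where the individuals are in the long run. Since the environment never stops fluctuating, the answer is a probability law on spatial distributions rather than a single spatial distribution.

\citet{ERSS} carried out this program for a model in continuous time driven by Brownian noise. Their main result (Proposition~3.1 and Theorem~3.2 in their paper) is that the patch proportions have a unique statistical equilibrium, and that its first two moments determine the stochastic growth rate. Their proof combines the Krylov--Bogolyubov and Doob--Khasminskii theorems with comparison theorems for stochastic differential equations, Girsanov's theorem, hypoellipticity and a localization argument. It requires the noise to be nondegenerate. \citet{HNY} conjectured that the equilibrium remains unique for degenerate noise, and verified this for two patches.

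A second approach to such questions comes from products of positive matrices, which forget the vector to which they are applied \citep{FK60}. The usual tool is the theorem of \citet{Birkhoff} that these matrices contract Hilbert's projective metric. It underlies the random Perron--Frobenius theory of \citet{AGD} and \citet{Hennion}, of which \citet{Rosati} gives a concise general version. The work closest to ours is that of \citet{BLSS}, who use Birkhoff's theorem and Kingman's subadditive ergodic theorem to treat cooperative ordinary differential equations in a Markovian environment, and that of \citet{AZ97} and \citet{BCL}, who apply the projective metric to a linear stochastic equation of the present type arising in filtering.

We also use positive matrices, but we apply them to the quantity being observed instead of measuring a distance between population vectors. The fraction of the population found in a given patch is a ratio of two linear functions of the initial abundances, and it takes values in $[0,1]$. Each unit of time shortens the range of this ratio by a random factor, and these factors are independent. Taking expectations gives a geometric bound that is uniform over all initial conditions, and the limit theorems can be read off from it. The inequality for a single step (Lemma~\ref{lem:average}) is classical. It is Doeblin's averaging argument and a crude form of the oscillation inequality of \citet{Hopf}; related arguments appear in \citet{FK60} and \citet{DG01}. We prove it in a few lines. Our contribution is to show that so little is needed.

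Section~\ref{S:model} recalls the model. Section~\ref{S:growth} states the convergence of the patch proportions and deduces the formula for the growth rate. Section~\ref{S:fast} treats the other principal theorem of \citet{ERSS}, their approximation for rapid dispersal. Section~\ref{S:discussion} compares our arguments with the earlier ones. The remaining proofs are in the Appendices, and Appendix~\ref{A:main} is the only one needed for the main theorem.

\section{The Model}\label{S:model}

There are $n\ge2$ patches, and the column vector $\bX_t=(X^1_t,\dots,X^n_t)^T$ lists their abundances at time $t$. It solves
\begin{equation}\label{eq:X}
d\bX_t=\diag(\bX_t)\,(\mu\,dt+d\bE_t)+D^T\bX_t\,dt,\qquad \bE_t=\Gamma^T\bB_t .
\end{equation}
Here $\mu\in\R^n$ is the vector of mean per-capita growth rates, $\bB$ is a standard Brownian motion in $\R^n$, and $\Gamma$ is an $n\times n$ matrix, so that the noise has covariance matrix $\Sigma=(\sigma_{ij})=\Gamma^T\Gamma$. The \emph{dispersal matrix} $D$ has nonnegative off-diagonal entries and satisfies $D\bone=0$, where $\bone=(1,\dots,1)^T$.

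\textbf{Our standing assumptions} are that $D$ is irreducible and that $\bX_0$ is a nonzero vector with nonnegative entries. We do not assume that $\Sigma$ is invertible. We take $\bX_0$ to be deterministic; a random initial condition independent of $\bB$ is covered by conditioning.

Because \eqref{eq:X} is linear, $\bX_t=M_t\bX_0$, where the matrix $M_t$ solves \eqref{eq:X} column by column with $M_0=I$. By uniqueness of solutions,
\begin{equation}\label{eq:flow}
M_{s+t}=M'_t\,M_s ,
\end{equation}
where $M'_t$ is built in the same way from the increments of $\bB$ after time $s$. Thus $M'_t$ has the law of $M_t$ and is independent of the past up to time $s$.

Lemma~\ref{lem:positive} shows that $M_t$ has positive entries for $t>0$. The total abundance $S_t=\bone^T\bX_t$ is therefore positive, and the vector of patch proportions $\bY_t=\bX_t/S_t$ lies in the simplex $\Delta=\{y\in\R^n: y_i\ge0,\ \bone^Ty=1\}$. We put
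\[
H(y)=\diag(y)-yy^T,\qquad h(y)=\mu^Ty-\tfrac12\,y^T\Sigma y .
\]

\section{Patch proportions and the stochastic growth rate}\label{S:growth}

\subsection{Patch proportions}
Let $\Pi_t=\frac1t\int_0^t\delta_{\bY_s}\,ds$ be the empirical measure of $\bY$. Let $\mathcal L$ be the set of functions $f:\Delta\to\R$ with $|f(y)-f(y')|\le\max_i|y_i-y'_i|$ for all $y,y'\in\Delta$. The following proposition, proved in Appendix~\ref{A:main}, contains Proposition~3.1 of \citet{ERSS}.

\begin{proposition}\label{prop:main}
The process $\bY$ is Markov and satisfies
\begin{equation}\label{eq:Y}
d\bY_t=H(\bY_t)\,\Gamma^Td\bB_t+D^T\bY_t\,dt+H(\bY_t)(\mu-\Sigma\bY_t)\,dt .
\end{equation}
There are a random vector $\bY_\infty$ in $\Delta$ and a constant $q<1$, neither depending on $\bX_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\bY_t$ converges in law to $\bY_\infty$, and $|\E[f(\bY_t)]-\E[f(\bY_\infty)]|\le q^{\lfloor t\rfloor}$ for all $f\in\mathcal L$ and $t\ge0$.
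\item[(b)] The law $\lambda$ of $\bY_\infty$ is the unique invariant probability measure of $\bY$.
\item[(c)] Almost surely, $\Pi_t$ converges weakly to $\lambda$ as $t\to\infty$.
\end{enumerate}
\end{proposition}

Part (b) for singular $\Sigma$ is the conjecture of \citet{HNY}. When $\Sigma$ is invertible, as \citet{ERSS} assume, (a) also holds in total variation and (c) also holds for each fixed Borel set. We do not use these refinements, but for completeness we prove them in Appendix~\ref{A:sets}.

\begin{biology}{ of Proposition~\ref{prop:main}}
A population forgets where it was founded. The proof shows that two populations exposed to the same environmental history come to have the same spatial distribution, however differently they began. This is an effect of dispersal, and it occurs even when the fluctuations in the patches are perfectly correlated.
\end{biology}

\subsection{The stochastic growth rate}
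Summing the coordinates of \eqref{eq:X} and using $D\bone=0$ gives
\begin{equation}\label{eq:S}
dS_t=S_t\,\bY_t^T(\mu\,dt+d\bE_t).
\end{equation}
By It\^o's formula,
\[
\log S_t=\log S_0+J_t+\int_0^th(\bY_s)\,ds,\qquad J_t=\int_0^t\bY_s^T\,d\bE_s .
\]
Since $\bY$ is bounded, $J$ is a martingale with $\E[J_t^2]\le Ct$ for a constant $C$. Doob's inequality shows that $\sum_{k\ge1}k^{-4}\sup_{t\le(k+1)^2}J_t^2$ has finite expectation, so $J_t/t\to0$ almost surely. Applying Proposition~\ref{prop:main}(c) to the continuous function $h$, we obtain Theorem~3.2 of \citet{ERSS}, now for arbitrary $\Sigma$.

\begin{theorem}\label{thm:main}
Almost surely,
\[
\chi:=\lim_{t\to\infty}\frac1t\log S_t=\mu^T\E[\bY_\infty]-\frac12\,\E\big[\bY_\infty^T\Sigma\bY_\infty\big].
\]
\end{theorem}

\section{The effect of rapid dispersal}\label{S:fast}

Now let $D=\delta Q$, where $\delta>0$ and $Q$ is a fixed irreducible dispersal matrix. Write $\chi(\delta)$ for the stochastic growth rate, and let $\pi\in\Delta$ be the stationary distribution of $Q$, so that $Q^T\pi=0$. Theorem~5.2 of \citet{ERSS} gives the expansion below for reversible $Q$ and invertible $\Sigma$, with error $O(\delta^{-5/4})$. We prove it in Appendix~\ref{A:fast} without these restrictions.

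\begin{theorem}\label{thm:fast}
Let $\nu$ be the unique vector with $\bone^T\nu=0$ and $Q^T\nu=-H(\pi)(\mu-\Sigma\pi)$. As $\delta\to\infty$,
\[
\chi(\delta)=\mu^T\pi-\frac12\pi^T\Sigma\pi
+\frac1\delta\left[(\mu-\Sigma\pi)^T\nu-\frac12\int_0^\infty\Tr\Big(e^{sQ^T}H(\pi)\Sigma H(\pi)e^{sQ}\Sigma\Big)\,ds\right]+O(\delta^{-2}).
\]
Moreover, $\chi(\delta)$ has an asymptotic expansion to every order in powers of $1/\delta$.
\end{theorem}

\begin{biology}{ of Theorem~\ref{thm:fast}}
The approximation for highly mobile organisms does not depend on the flows between each pair of patches being balanced. It applies equally to organisms that circulate in one direction, such as larvae carried around a ring of reefs by a current.
\end{biology}

\section{Discussion}\label{S:discussion}

The original proof of Proposition~\ref{prop:main} draws its mixing from the noise. It has to show that a diffusion which degenerates at the boundary of the simplex is irreducible and strong Feller, and then to invoke general ergodic theory. Here the mixing comes from dispersal. The noise enters the limit argument only through the positivity of $M_t$ and the independence in \eqref{eq:flow}, which is why its rank is irrelevant.

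The shortest alternative we know is to combine Lemma~\ref{lem:positive} with random Perron--Frobenius theory, following \citet{Rosati} or \citet{BLSS}. That route would also cover singular $\Sigma$, although we have not seen this consequence recorded. It needs the projective metric, Birkhoff's contraction theorem, a comparison with the ordinary distance, a separate construction of an invariant measure or of a stationary solution, and an ergodic theorem. In Appendix~\ref{A:main} the first three are replaced by Lemma~\ref{lem:average}, which bounds the coordinates of $\bY_t$ directly, even for initial conditions on the boundary. Because the bound is at most one, its expectation can be computed with no integrability estimate for $M_t$. The resulting geometric decay produces the limit law through nested intervals, and the law of large numbers through a variance calculation. The price is generality: the random Perron--Frobenius theorems allow stationary ergodic environments, whereas we use independent increments.

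For Theorem~\ref{thm:fast}, \citet{ERSS} rescale $\bY$, compare it with an Ornstein--Uhlenbeck process, and use reversibility to control the error. We instead solve a Poisson equation for the deterministic dispersal flow. This is the standard corrector method, used for Lyapunov exponents by \citet{APW}; see \citet{MS} for expansions to all orders in rapidly switching environments. It is especially short here because the flow is linear and the coefficients of \eqref{eq:Y} are polynomials. Every corrector is then a polynomial, and every remainder is bounded on $\Delta$.

\begin{thebibliography}{99}

\bibitem[Arnaudon et~al.(2006)]{ATW}
M.~Arnaudon, A.~Thalmaier, and F.-Y. Wang.
Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below.
\emph{Bulletin des Sciences Math\'ematiques}, 130:223--233, 2006.

\bibitem[Arnold et~al.(1986)]{APW}
L.~Arnold, G.~Papanicolaou, and V.~Wihstutz.
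Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications.
\emph{SIAM Journal on Applied Mathematics}, 46:427--450, 1986.

\bibitem[Arnold et~al.(1994)]{AGD}
L.~Arnold, V.~M. Gundlach, and L.~Demetrius.
Evolutionary formalism for products of positive random matrices.
\emph{Annals of Applied Probability}, 4:859--901, 1994.

\bibitem[Atar and Zeitouni(1997)]{AZ97}
R.~Atar and O.~Zeitouni.
Lyapunov exponents for finite state nonlinear filtering.
\emph{SIAM Journal on Control and Optimization}, 35:36--55, 1997.

\bibitem[Baxendale et~al.(2004)]{BCL}
P.~Baxendale, P.~Chigansky, and R.~Liptser.
Asymptotic stability of the Wonham filter: ergodic and nonergodic signals.
\emph{SIAM Journal on Control and Optimization}, 43:643--669, 2004.

\bibitem[Bena\"im et~al.(2023)]{BLSS}
M.~Bena\"im, C.~Lobry, T.~Sari, and \'E.~Strickler.
A note on the top Lyapunov exponent of linear cooperative systems.
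arXiv:2302.05874, 2023.

\bibitem[Birkhoff(1957)]{Birkhoff}
G.~Birkhoff.
Extensions of Jentzsch's theorem.
\emph{Transactions of the American Mathematical Society}, 85:219--227, 1957.

\bibitem[Del~Moral and Guionnet(2001)]{DG01}
P.~Del~Moral and A.~Guionnet.
On the stability of interacting processes with applications to filtering and genetic algorithms.
\emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 37:155--194, 2001.

\bibitem[Evans et~al.(2013)]{ERSS}
S.~N. Evans, P.~L. Ralph, S.~J. Schreiber, and A.~Sen.
Stochastic population growth in spatially heterogeneous environments.
\emph{Journal of Mathematical Biology}, 66:423--476, 2013.
Statement numbers refer to arXiv:1105.2280.

\bibitem[Furstenberg and Kesten(1960)]{FK60}
H.~Furstenberg and H.~Kesten.
Products of random matrices.
\emph{Annals of Mathematical Statistics}, 31:457--469, 1960.

\bibitem[Hening et~al.(2018)]{HNY}
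A.~Hening, D.~H. Nguyen, and G.~Yin.
Stochastic population growth in spatially heterogeneous environments: the density-dependent case.
\emph{Journal of Mathematical Biology}, 76:697--754, 2018.

\bibitem[Hennion(1997)]{Hennion}
H.~Hennion.
Limit theorems for products of positive random matrices.
\emph{Annals of Probability}, 25:1545--1587, 1997.

\bibitem[Hopf(1963)]{Hopf}
E.~Hopf.
An inequality for positive linear integral operators.
\emph{Journal of Mathematics and Mechanics}, 12:683--692, 1963.

\bibitem[Jansen and Yoshimura(1998)]{JY98}
V.~A.~A. Jansen and J.~Yoshimura.
Populations can persist in an environment consisting of sink habitats only.
\emph{Proceedings of the National Academy of Sciences USA}, 95:3696--3698, 1998.

\bibitem[Monmarch\'e and Strickler(2023)]{MS}
P.~Monmarch\'e and \'E.~Strickler.
Asymptotic expansion of the invariant measure for Markov-modulated ODEs at high frequency.
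arXiv:2309.16464, 2023.

\bibitem[Rosati(2019)]{Rosati}
T.~C. Rosati.
Synchronization for KPZ.
arXiv:1907.06278, 2019.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:main}}\label{A:main}

Inequalities between vectors or matrices are entrywise. For a real function $f$ we write $\osc f=\sup f-\inf f$, and for a measure $\lambda$ we write $\lambda(f)=\int f\,d\lambda$.

\begin{lemma}\label{lem:positive}
Almost surely, all entries of $M_t$ are positive for every $t>0$.
\end{lemma}

\begin{proof}
Let $Z_t$ be the diagonal matrix with entries $\exp\big(E^i_t+(\mu_i+D_{ii}-\sigma_{ii}/2)t\big)$, and let $N$ be $D^T$ with its diagonal set to zero. By It\^o's product rule, $M_t=Z_tU_t$, where $U$ solves the ordinary differential equation
\[
\dot U_s=Z_s^{-1}NZ_s\,U_s,\qquad U_0=I .
\]
By continuity of $Z$, there is a random $c>0$ with $Z_s^{-1}NZ_s\ge cN\ge0$ for $0\le s\le t$. Comparing Picard series term by term gives $U_t\ge\exp(ctN)$. The last matrix has positive entries because $N$ is nonnegative and irreducible.
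\end{proof}

By a \emph{ratio} we mean a function $\varphi(x)=u^Tx/v^Tx$ on the nonzero nonnegative vectors, where $u\in\R^n$ and $v$ has positive entries. For a matrix $A$ with positive entries, let $\eps(A)\in(0,1]$ be its smallest entry divided by its largest.

\begin{lemma}\label{lem:average}
If $\varphi$ is a ratio and $A$ has positive entries, then $\varphi\circ A$ is a ratio and
\[
\osc(\varphi\circ A)\le(1-\eps(A))\osc\varphi .
\]
\end{lemma}

\begin{proof}
The function $\varphi\circ A$ is the ratio defined by $A^Tu$ and $A^Tv$. Note that $\varphi(x)$ is the average of the numbers $r_j=u_j/v_j$ with weights $w_j(x)=v_jx_j/v^Tx$, so that $\osc\varphi=\max_jr_j-\min_jr_j$. Ratios are unchanged by scaling, so we may suppose that $x\in\Delta$ and that the largest entry of $A$ is $1$. With $\eps=\eps(A)$ we then have $\eps\bone\le Ax\le\bone$, and hence $w_j(Ax)\ge\eps\,w_j(\bone)$. In the identity
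\[
\varphi(Ax)=\eps\,\varphi(\bone)+\sum_j\big[w_j(Ax)-\eps\,w_j(\bone)\big]\,r_j ,
\]
the first term does not depend on $x$, and the brackets are nonnegative with sum $1-\eps$.
\end{proof}

\noindent\textbf{The equation for $\bY$.}
It\^o's quotient rule, applied to \eqref{eq:X} and \eqref{eq:S}, gives
\[
dY^i_t=Y^i_t\big(\mu_i\,dt+dE^i_t\big)+(D^T\bY_t)_i\,dt-Y^i_t\,\bY_t^T(\mu\,dt+d\bE_t)-Y^i_t(\Sigma\bY_t)_i\,dt+Y^i_t\,\bY_t^T\Sigma\bY_t\,dt ,
\]
which is \eqref{eq:Y}. The process started from $y\in\Delta$ is $\bY_t(y)=M_ty/\bone^TM_ty$. By \eqref{eq:flow} it is Markov, with semigroup $P_tf(y)=\E[f(\bY_t(y))]$. By bounded convergence, $P_tf$ is continuous whenever $f$ is.

\medskip
\noindent\textbf{Loss of memory.}
Let $k=\lfloor t\rfloor$. By \eqref{eq:flow}, $M_t=RA_k\cdots A_1$, where the $A_j$ are independent copies of $M_1$, and $R$ is either the identity or a matrix with positive entries. The ratio $\varphi(x)=(Rx)_i/\bone^TRx$ takes values in $[0,1]$, and $Y^i_t(y)=\varphi(A_k\cdots A_1y)$. Applying Lemma~\ref{lem:average} $k$ times gives
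\[
\max_i|Y^i_t(y)-Y^i_t(y')|\le\prod_{j=1}^k\big(1-\eps(A_j)\big)\qquad\text{for all }y,y'\in\Delta .
\]
Put $q=1-\E[\eps(M_1)]$, which is less than $1$ by Lemma~\ref{lem:positive}. Taking expectations, we get
\begin{equation}\label{eq:osc}
\osc P_tf\le q^{\lfloor t\rfloor}\qquad\text{for all }f\in\mathcal L .
\end{equation}

\noindent\textbf{Parts (a) and (b).}
Fix $y_0\in\Delta$. Since $\Delta$ is compact, the laws of $\bY_s(y_0)$ have a weak limit point $\lambda$ as $s\to\infty$. For $f\in\mathcal L$ and $s\ge t$, the number $P_sf(y_0)=P_{s-t}(P_tf)(y_0)$ lies in the interval $[\inf P_tf,\sup P_tf]$. Hence so does $\lambda(f)$, and \eqref{eq:osc} yields
\begin{equation}\label{eq:rate}
\sup_{y\in\Delta}|P_tf(y)-\lambda(f)|\le q^{\lfloor t\rfloor}.
\end{equation}
Multiples of functions in $\mathcal L$ are dense in $C(\Delta)$, so $P_tf\to\lambda(f)$ uniformly for every continuous $f$. This proves (a), with $\bY_\infty$ any random vector of law $\lambda$. For continuous $f$ we also have $\lambda(P_sf)=\lim_tP_{t+s}f(y_0)=\lambda(f)$, so $\lambda$ is invariant. Any invariant probability measure $\lambda'$ satisfies $\lambda'(f)=\lambda'(P_tf)\to\lambda(f)$, which proves (b).

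\medskip
\noindent\textbf{Part (c).}
Let $f\in\mathcal L$ and $g=f-\lambda(f)$, so that $|g|\le1$. For $s\le u$, the Markov property and \eqref{eq:rate} give
\[
\E[g(\bY_s)g(\bY_u)]=\E[g(\bY_s)\,P_{u-s}g(\bY_s)]\le q^{\lfloor u-s\rfloor},
\qquad\text{and so}\qquad
\E\big[\Pi_t(g)^2\big]\le\frac{2}{(1-q)\,t}.
\]
Thus $\sum_k\Pi_{k^2}(g)^2$ has finite expectation, and $\Pi_{k^2}(g)\to0$ almost surely. For $k^2\le t\le(k+1)^2$ we have $|\Pi_t(g)|\le|\Pi_{k^2}(g)|+(2k+1)/k^2$. Therefore $\Pi_t(f)\to\lambda(f)$ almost surely. Letting $f$ range over a countable subset of $\mathcal L$ whose linear span is dense in $C(\Delta)$ proves (c). \qed

\section{Proof of Theorem~\ref{thm:fast}}\label{A:fast}

Write $\lambda_\delta$ for the law of $\bY_\infty$ when $D=\delta Q$. By \eqref{eq:Y}, the generator of $\bY$ acts on polynomials as $\delta L_0+L_1$, where
\[
L_0F(y)=\nabla F(y)^TQ^Ty,\qquad
L_1F(y)=\nabla F(y)^TH(y)(\mu-\Sigma y)+\tfrac12\Tr\big(H(y)\Sigma H(y)\nabla^2F(y)\big).
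\]
Both operators map polynomials to polynomials, and neither depends on $\delta$. It\^o's formula and the invariance of $\lambda_\delta$ give $\lambda_\delta(\delta L_0F+L_1F)=0$ for every polynomial $F$.

Let $K_s=e^{sQ^T}-\pi\bone^T$. These matrices decay exponentially in $s$, because $Q$ generates a finite irreducible Markov chain. Hence, for each polynomial $f$,
\[
Gf(y)=\int_0^\infty\big[f(\pi+K_sy)-f(\pi)\big]\,ds
\]
is again a polynomial. Since $K_se^{\tau Q^T}=K_{s+\tau}$, and $\pi+K_0y=y$ for $y\in\Delta$, we have
\[
L_0Gf(y)=\frac{d}{d\tau}\Big|_{\tau=0}Gf\big(e^{\tau Q^T}y\big)=f(\pi)-f(y),\qquad y\in\Delta .
\]
The choice $F=Gf$ therefore gives the exact identity
\begin{equation}\label{eq:identity}
\lambda_\delta(f)=f(\pi)+\delta^{-1}\lambda_\delta(L_1Gf).
\end{equation}
By Theorem~\ref{thm:main}, $\chi(\delta)=\lambda_\delta(h)$. Iterating \eqref{eq:identity}, we find for all $m\ge0$ and $\delta>0$ that
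\[
\Big|\chi(\delta)-\sum_{k=0}^m\delta^{-k}\big((L_1G)^kh\big)(\pi)\Big|\le\delta^{-m-1}\max_\Delta\big|(L_1G)^{m+1}h\big| .
\]

It remains to compute $L_1Gh(\pi)$. Put $b=\mu-\Sigma\pi$ and $H=H(\pi)$. Since $h(\pi+z)-h(\pi)=b^Tz-\frac12z^T\Sigma z$ and $K_s\pi=0$,
\[
\nabla Gh(\pi)=\int_0^\infty K_s^Tb\,ds,\qquad \nabla^2Gh(\pi)=-\int_0^\infty K_s^T\Sigma K_s\,ds .
\]
Also $\bone^TH=0$, so $K_sH=e^{sQ^T}H$. Consequently,
\[
L_1Gh(\pi)=b^T\int_0^\infty e^{sQ^T}Hb\,ds-\frac12\int_0^\infty\Tr\big(e^{sQ^T}H\Sigma He^{sQ}\Sigma\big)\,ds .
\]
The vector $\nu=\int_0^\infty e^{sQ^T}Hb\,ds$ satisfies $\bone^T\nu=0$ and $Q^T\nu=-Hb$. It is the only such vector, because the kernel of $Q^T$ is spanned by $\pi$. Taking $m=1$ completes the proof. \qed

\section{Convergence on Borel sets when $\Sigma$ is invertible}\label{A:sets}

Nothing above depends on this appendix. The argument is an instance of coupling by change of measure \citep{ATW}.

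\begin{proposition}
If $\Sigma$ is invertible, then the law of $\bY_t$ converges to $\lambda$ in total variation, and for each Borel set $V\subseteq\Delta$ we have $\Pi_t(V)\to\lambda(V)$ almost surely.
\end{proposition}

\begin{proof}
Fix $y,y'\in\Delta$. Let $z_t=y$ for $t\le1$ and $z_t=(2-t)y+(t-1)y'$ for $1\le t\le2$. The process $\bW_t=M_tz_t$ solves \eqref{eq:X} with $\mu$ replaced by $\mu+a_t$, where $a_t=0$ for $t\le1$ and $a^i_t=(M_t(y'-y))_i/W^i_t$ for $1<t\le2$. For such $t$, write $M_t=RM_1$ with $R\ge0$, and let $m$ be the largest entry of $M_1$. Then $|M_t(y'-y)|\le mR\bone$ and $\bW_t\ge\eps(M_1)\,mR\bone$, so $|a^i_t|\le1/\eps(M_1)$. Hence $\theta_t=(\Gamma^T)^{-1}a_t$ has Euclidean norm at most $\beta=C/\eps(M_1)$, with $C$ independent of $y$ and $y'$. Put
\[
\Lambda=\exp\Big(-\int_1^2\theta_t^T\,d\bB_t-\frac12\int_1^2\|\theta_t\|^2\,dt\Big).
\]
Conditionally on the past $\mathcal F_1$ up to time $1$, the process $\theta$ is bounded. Thus $\E[\Lambda\mid\mathcal F_1]=1$ and $\E[\,|\log\Lambda|\mid\mathcal F_1]\le\beta+\beta^2/2$. By Girsanov's theorem, under $\Lambda\,d\P$ the process $\bW$ has the law of the solution of \eqref{eq:X} started from $y$. Since $\bW_2=M_2y'$, every Borel function $f:\Delta\to[0,1]$ satisfies
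\[
P_2f(y')-P_2f(y)=\E\big[(1-\Lambda)f(\bY_2(y'))\big]\le1-\E\big[e^{-|\log\Lambda|}\big]\le1-\E\big[e^{-\beta-\beta^2/2}\big]=:\tilde q<1,
\]
where the second inequality is the conditional Jensen inequality. Iterating gives $\osc P_tf\le\tilde q^{\lfloor t/2\rfloor}$. As $\lambda(f)=\lambda(P_tf)$, it follows that $|P_tf-\lambda(f)|\le\tilde q^{\lfloor t/2\rfloor}$, which is the convergence in total variation. With this bound in place of \eqref{eq:rate}, the second moment argument for part (c) applies to the indicator function of $V$.
\end{proof}

\end{document}
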